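# Counting meanders with Euclid's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix, Goujard, Zograf and Zorich found the asymptotic number of meanders with a fixed number of minimal arcs, using ergodic theory on moduli spaces of quadratic differentials and a formula for their volumes. We give an elementary proof, with the exact constants, that uses no moduli space. A telescoping sum of squares replaces the ergodic theory, and two calculus integrals replace the volume formula.

## 1. Introduction

A *system of size $n$* is a pair of noncrossing perfect matchings of the points $1,\dots,2n$ of a line, one drawn by arcs above the line and one below. It is a *meander* if its arcs form a single closed curve. An arc is *minimal* if it joins consecutive points, and *maximal* if it joins $1$ to $2n$.

Let $\mathcal M_p^+(N)$ and $\mathcal M_p^-(N)$ count the meanders of size $2\le n\le N$ with exactly $p$ minimal arcs, respectively with and without a maximal arc.

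**Theorem** ([DGZZ, Theorem 1.1]). *Fix $p\ge3$ in the first formula and $p\ge4$ in the second. As $N\to\infty$,*

$$\mathcal M_p^+(N)\sim\frac{2}{p!\,(p-3)!}\left(\frac2{\pi^2}\right)^{p-2}\binom{2p-2}{p-1}^2\frac{N^{2p-4}}{4p-8},$$

$$\mathcal M_p^-(N)\sim\frac{4}{p!\,(p-4)!}\left(\frac2{\pi^2}\right)^{p-3}\binom{2p-4}{p-2}^2\frac{N^{2p-5}}{4p-10}.$$

**Known proofs.** The proof in [DGZZ], extended to higher genus in [DGZZ2], has two deep inputs.

1. The first is equidistribution of square-tiled surfaces, deduced from the ergodicity theorems of Masur, Veech and Moore. Arana-Herrera [AH] gave another route, through Mirzakhani's equidistribution theorem and the Hubbard–Masur theorem.
2. The second is Kontsevich's formula for Masur–Veech volumes in genus zero. Athreya, Eskin and Zorich [AEZ] proved it using the Eskin–Kontsevich–Zorich formula for Lyapunov exponents. Later proofs of the case needed here use intersection theory [CMS, N].

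I know of no earlier proof that avoids these inputs.

**What is new.** The proof below uses neither. The first is replaced by Proposition 3 and the second by Lemma 2. Beyond basic analysis and surface topology, we quote only two textbook facts.

- **(C)** There are $\frac{m}{2k+m}\binom{2k+m}{k}$ ordered $m$-tuples of plane binary trees with $k$ branchings in total.
- **(T)** (Hardy–Littlewood; see [F, XIII.5].) If $r_n\ge0$ and $s^d\sum_n r_ne^{-sn}\to c>0$ as $s\downarrow0$, then $\sum_{n\le N}r_n\sim cN^d/d!$.

We do not treat the further results of [DGZZ] on other strata and higher genus.

**Borrowed ideas.** Square tilings and the exchange of their two directions come from [DGZZ]. The basic move on words is from [DGG], and related Euclidean algorithms appear in [KL]. Our cones and moves are a version of Rauzy induction and Veech's zippered rectangles [R, V], with weights as in [Ker]. The sum of squares is the usual $L^2$ martingale argument. The integral equal to $\pi^2/2$ appears in [P]. Lemma 6 uses Keane's minimality argument [Kea].

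Throughout, fix $k\ge0$ and put $d=2k+2$.

## 2. Euclid's algorithm on words

Write a noncrossing matching as a balanced word of brackets. Its *edges* are its matched pairs of brackets. They are the edges of its dual rooted plane tree.

A *binary tree* is either the word $(\,)$ or a word $(XY)$ with $X,Y$ binary trees. The outer edges of $X$ and $Y$ are the *children* of the outer edge of $(XY)$. A *shape* is a concatenation of two or four binary trees with $d$ edges in all. Naming its first and last outer edges $a$ and $c$, we can write it as

$$v=(_a\,A\,)_a\ B\ (_c\,C\,)_c ,$$

where each of $A,B,C$ is empty or a concatenation of two binary trees. Shapes thus correspond to triples $(A),(B),(C)$ of binary trees with $k$ branchings in total. By (C), the number of shapes is

$$\frac{3\,d!}{k!\,(k+3)!}.\tag{1}$$

Give each edge $i$ a positive integer *width* $x_i$. Let $v[x]$ be the word obtained by replacing edge $i$ with $x_i$ nested pairs. Draw this matching above the line. Below the line, join the first point to the last, the second to the next-to-last, and so on. Call $x$ *connected* if the result is a single curve.

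For any balanced words $A,B,C$, the move

$$(A)B(C)\longrightarrow A(B)C$$

preserves the number of curves. Indeed, it replaces a path of three arcs (the first upper arc, the outermost lower arc and the last upper arc) by one arc. If $x_a>x_c$, we can apply it $x_c$ times to $v[x]$. The result has shape $(_aA)_a(_cB)_c\,C$, with $x_a$ replaced by $x_a-x_c$. The case $x_a<x_c$ is the mirror image.

Now give each edge a positive real *height* $q_i$. Write $\xi=(v,q)$ and $s\xi=(v,sq)$. Define the two *successors* of $\xi$:

$$\begin{aligned}
L\xi&:\quad\text{shape }(_aA)_a(_cB)_c\,C,\quad q_c\text{ replaced by }q_a+q_c;\\
R\xi&:\quad\text{shape }A\,(_aB)_a(_cC)_c,\quad q_a\text{ replaced by }q_a+q_c.
\end{aligned}$$

All other edges keep their heights. Put

$$M(\xi)=\sum_{x\text{ connected}}e^{-q\cdot x},\qquad \Pi(\xi)=\prod_iq_i,\qquad \mu=1/\Pi,$$

and let $E(\xi)$ be the part of the sum $M(\xi)$ with $x_a=x_c$. The changes of widths and heights together preserve $q\cdot x$. This gives the first of the following identities, and the second is immediate:

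$$M(\xi)=M(L\xi)+M(R\xi)+E(\xi),\qquad \mu(\xi)=\mu(L\xi)+\mu(R\xi).\tag{2}$$

For $k=0$ the only shape is $(\,)(\,)$, and this is Euclid's subtractive algorithm.

### The triangle cone

Call three numbers a *triangle* if each is less than the sum of the other two. Let $w_1,w_2$, or $w_1,\dots,w_4$, be the heights of the outer edges of $v$, from left to right. Let $K$ be the set of all $\xi$ such that:

- the heights of any edge and its two children form a triangle;
- if $v$ consists of four trees, then $(w_1+w_4,\,w_2,\,w_3)$ is a triangle.

There are $k$ triangles in all. For each shape they define a nonempty open convex cone. An integral over $K$ means the sum of the Lebesgue integrals over these cones. Put

$$\Delta=w_1-w_2\qquad\text{or}\qquad\Delta=w_1-w_2+w_3-w_4,$$

according to the number of trees.

**Lemma 1.** *The maps $L$ and $R$ are bijections from $K$ onto $K\cap\{\Delta<0\}$ and $K\cap\{\Delta>0\}$ respectively. They and their inverses preserve measure and integer points.*

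*Proof.* By symmetry it suffices to treat $L$. It permutes the shapes and acts on heights by a unimodular matrix. The triangle involving $q_a+q_c$, if present, becomes the triangle of $c$ and its new children. The only other triangle affected is that of $c$ and its old children.

If $C$ is empty, there is no such triangle. The condition $q_c>0$ then becomes $\Delta<0$.

Otherwise, let $w_1,\dots,w_4$ be the outer heights after the move. The old triangle is $(w_2-w_1,w_3,w_4)$, and its inequalities read

$$\Delta<0,\qquad w_1+w_4<w_2+w_3,\qquad w_2<w_1+w_3+w_4.$$

They force $q_c=w_2-w_1>0$. The last two are inequalities of the new triangle $(w_1+w_4,w_2,w_3)$, and its third inequality follows from $\Delta<0$. ∎

By (2), we may think of $\mu$ as a flow that divides between the two successors. We now compute its flux across the level $\Pi=1$. Let $\Sigma$ be the set of successors $\xi'$ of points $\xi\in K$ with $\Pi(\xi)\le1<\Pi(\xi')$.

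**Lemma 2.** $\displaystyle V:=\int_\Sigma\mu=\pi^2\left(\frac{\pi^2}2\right)^k\frac{(d-1)!}{k!\,(k+3)!}.$

*Proof.* Fix a shape. Take as coordinates $\rho=q_a+q_c$, $u=q_c/\rho$, and, for each triangle, the ratios $y,y'$ of its last two sides to its first. These range independently over $\rho>0$, $0<u<1$, and $k$ copies of the region $|1-y|<y'<1+y$. Moreover,

$$\mu\,dq=\frac{d\rho}{\rho}\,\frac{du}{u(1-u)}\prod_{\text{triangles}}\frac{dy\,dy'}{y\,y'}.$$

We have $\mu(L\xi)=u\,\mu(\xi)$, and $L\xi\in\Sigma$ exactly when $u<\Pi(\xi)\le1$. With the other coordinates fixed, $\Pi$ is proportional to $\rho^d$. So the integral of $d\rho/\rho$ over this range is $\frac1d\log\frac1u$. The remaining integrals separate:

$$\int_0^1\frac{\log(1/u)}{1-u}\,du=\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}6,$$

$$\int_0^\infty\log\frac{1+y}{|1-y|}\,\frac{dy}y=4\sum_{j\ge0}\frac1{(2j+1)^2}=\frac{\pi^2}2.$$

Thus each shape contributes $\frac{\pi^2}{6d}(\pi^2/2)^k$ through $L$, and the same through $R$. Multiply by (1). ∎

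## 3. Connected widths have a constant density

Put $H=\Pi M$. For small heights, $H$ is a weighted proportion of connected vectors $x$.

**Proposition 3.** *The number $\delta=V^{-1}\int_KE$ is finite, and $H(s\xi)\to\delta$ as $s\downarrow0$, for every $\xi\in K$.*

*Proof.* **Step 1: compactness.** For $t>0$,

$$t\sum_{m\ge1}e^{-tm}=\frac t{e^t-1}\le1,\qquad t^2\sum_{m\ge1}me^{-tm}=\left(\frac{t/2}{\sinh(t/2)}\right)^2\le1.$$

Hence $0\le H\le1$. Also

$$q_i\,\frac{\partial H}{\partial q_i}=H-\Pi\sum_{x\text{ connected}}q_ix_i\,e^{-q\cdot x}$$

is a difference of two numbers in $[0,1]$. So the functions $\xi\mapsto H(s\xi)$ are $1$-Lipschitz in each $\log q_i$.

By Arzelà–Ascoli, every sequence $s\to0$ has a subsequence along which these functions converge locally uniformly. Let $h$ be such a limit. It has the same Lipschitz property, and it suffices to show that $h=\delta$ on $K$.

**Step 2: $h$ is invariant under $L$ and $R$.** Let $G=1-H$, and let $\xi'$ run over the two successors of $\xi$. By (2), $\mu(\xi)G(\xi)\le\sum_{\xi'}\mu(\xi')G(\xi')$. Expanding the square therefore gives

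$$F(\xi):=\sum_{\xi'}\mu(\xi')\bigl(G(\xi')-G(\xi)\bigr)^2\ \le\ \sum_{\xi'}\mu(\xi')G(\xi')^2-\mu(\xi)G(\xi)^2.$$

Integrate over the bounded set $D=\{\xi\in K:\Pi\le1,\ \min_iq_i\ge\varepsilon\}$. A successor of a point of $D$ lies in $D$ or in $\Sigma$. So by Lemma 1,

$$\int_DF\ \le\ \int_{LD\,\sqcup\,RD}\mu G^2-\int_D\mu G^2\ \le\ \int_\Sigma\mu=V.$$

Letting $\varepsilon\to0$, we see that $F$ is integrable on $K\cap\{\Pi\le1\}$. Hence, for any compact $Q\subset K$,

$$\int_Q\sum_{\xi'}\mu(\xi')\bigl(H(s\xi')-H(s\xi)\bigr)^2\,dq=\int_{sQ}F\longrightarrow0\qquad(s\to0).$$

The equality holds because $\mu\,dq$ is invariant under scaling. Since $h$ is continuous, $h(L\xi)=h(R\xi)=h(\xi)$ throughout $K$.

**Step 3: $h$ depends only on the shape.** The move $L$ fixes the first tree. It rotates the rest of the word cyclically by one place, as a matching of points on a circle. If the rest has $m$ edges, then $L^{2m}$ restores the shape and adds $2q_a$ to each of these $m$ heights.

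Suppose $(v,q),(v,\tilde q)\in K$ agree on the first tree. Applying $L^{2mj}$ to both gives

$$|h(v,q)-h(v,\tilde q)|\le\sum_{i\text{ outside the first tree}}\left|\log\frac{q_i+2jq_a}{\tilde q_i+2jq_a}\right|\longrightarrow0\qquad(j\to\infty).$$

Using $R$, the same holds for points that agree on the last tree. Every edge lies outside one of these two trees. So $h$ is locally constant, and hence constant on each cone.

**Step 4: $h$ is constant.** Call two shapes equivalent if they are linked by moves and their inverses. We show that all shapes are equivalent.

Rotating a word moves the root of its plane tree from corner to corner around the tree. The tree rotated by $L$ has all degrees $1$ or $3$, and we may move its root to any leaf. The same is true for $R$. So every shape is equivalent to a two-tree shape $XY$, whose class depends only on the ordered pair $(X,Y)$ of *unrooted* plane trees.

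For a binary tree $X$, let $X^+$ be obtained by attaching two new edges at its root leaf. A shape $X(\,)(\,)Y$ is equivalent to $(X,Y^+)$ through $L$, and to $(X^+,Y)$ through $R$. So we may delete two leaves with a common neighbour from either tree, while attaching two new edges at any leaf of the other.

In this way, reduce the first tree to a single edge. Then reduce the second to a single edge, while growing the first into one fixed tree with $d-1$ edges. Every shape leads to this same pair, so $h$ is constant.

**Step 5: the value of $h$.** On $K\cap\{\Pi>s^d\}$ we have $M\le s^{-d}\prod_i q_i/(e^{q_i}-1)$, so $M$ is integrable there. By Lemma 1 this set is, up to a null set, the disjoint union of $s\Sigma$ and its own images under $L$ and $R$. Integrating (2) gives

$$\int_{K\cap\{\Pi>s^d\}}E=\int_{s\Sigma}M=\int_\Sigma H(s\xi)\,\mu(\xi)\,dq.$$

Along our subsequence, the left side tends to $\int_KE$ by monotone convergence. The right side tends to $hV$ by dominated convergence. Thus $h=\delta$. ∎

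We also need a discrete version of Step 5. Let $K_{\mathbb Z}$ be the set of integer points of $K$, and let $S=K_{\mathbb Z}\cap\{\Delta=0\}$.

**Corollary 4.** *As $s\downarrow0$, $\ s^d\sum_{\xi\in S}M(s\xi)\to\delta V$.*

*Proof.* By Lemma 1, $K_{\mathbb Z}=S\sqcup LK_{\mathbb Z}\sqcup RK_{\mathbb Z}$. The sum of $M(s\xi)$ over $K_{\mathbb Z}$ is finite, so (2) gives

$$\sum_{\xi\in S}M(s\xi)=\sum_{\xi\in K_{\mathbb Z}}E(s\xi).$$

Expand $E$ into its terms $e^{-q\cdot x}$. For a fixed shape and a fixed $x$, the Riemann sum $s^d\sum_qe^{-sq\cdot x}$ tends to the integral of $e^{-q\cdot x}$ over the cone.

This Riemann sum is also at most $4^d$ times that integral. Indeed, at an integer point $q$ of the cone each defining inequality holds with margin at least $1$. So the disjoint cubes $q-[0,\frac14]^d$ lie in the cone, and on each cube the exponential is smallest at $q$.

Dominated convergence in $x$ now gives the limit $\int_KE=\delta V$. ∎

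## 4. Square tilings

A *tiling* is an oriented sphere glued from unit squares, horizontal sides to horizontal sides and vertical sides to vertical sides, such that:

- $k+4$ vertices, the *poles*, have angle $\pi$, and one of them is chosen as the *root*;
- $k$ vertices, the *zeros*, have angle $3\pi$;
- all other vertices have angle $2\pi$.

Tilings are counted up to isomorphisms preserving the orientation, the two directions and the root. The *size* of a tiling is half its number of squares.

The horizontal midlines of the squares form closed curves, called *rows*. The vertical midlines form *columns*. Poles and zeros are *singular*, and all other points are *regular*. A horizontal or vertical *connection* is a segment in that direction with singular endpoints and regular interior.

Exactly one horizontal connection $I$ leaves the root. Let $z$ be its other end. Call the tiling *good* if every vertical connection meets $I\setminus\{z\}$.

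**Lemma 5.** *Good tilings correspond bijectively to triples $(v,q,x)$, where $(v,q)\in S$ and $x$ is any vector of positive integer widths. The size is $q\cdot x$. There is one column exactly when $x$ is connected. The number of rows depends only on $(v,q)$.*

*Proof.* Slit a good tiling along $I$ to get a disc. Every boundary vertex other than $z$ now has angle $\pi$ and meets one vertical side. This includes the root, which we no longer regard as singular.

Every column meets $I$. Otherwise it would bound a disc disjoint from $I$. That disc would contain a pole by Gauss–Bonnet, and the vertical connection from this pole would miss $I$.

The columns are therefore cut into disjoint chords. Reading their endpoints around the boundary, starting from $z$, gives a balanced word.

Each region between the chords is a disc that retracts onto a component of the graph of vertical sides. So these components are trees. By goodness, each contains at most one singular vertex. It is therefore either a path joining two boundary vertices, or a star with one or three legs running from a singular vertex to the boundary. Writing $\ell_j$ for the lengths, we have five cases.

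| Component | Lengths of the chords bounding its region |
|---|---|
| path | $\ell_1,\ \ell_1$ |
| star at a pole other than $z$ | $2\ell_1$ |
| star at a zero other than $z$ | $\ell_1+\ell_2,\ \ell_2+\ell_3,\ \ell_3+\ell_1$ |
| star at $z$, a pole | $\ell_1,\ \ell_1$ |
| star at $z$, a zero | $\ell_1,\ \ell_1+\ell_2,\ \ell_2+\ell_3,\ \ell_3$ |

Group together chords separated only by paths. The table shows that the word is $v[x]$ for a unique shape $v$ and unique widths $x$. The $x_i$ chords of edge $i$ have a common length $2q_i$, and their squares form an $x_i\times2q_i$ rectangle.

By the second and third lines of the table and induction from the leaves, every $q_i$ is an integer. Given positive integers $q_i$, the table can be solved for positive integer leg lengths exactly when the triangle conditions hold and $\Delta=0$. The solution is then unique. In particular, $(v,q)\in S$.

Conversely, take $(v,q)\in S$ and any $x$. Glue $x_i\times2q_i$ rectangles along stars with these leg lengths, in the pattern of the plane tree $v$. This gives a disc. Fold its boundary in half, starting from $z$, and take the midpoint as the root. The result is a good tiling, and the two constructions are inverse.

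The fold joins the chords exactly as the lower arcs did in Section 2, which proves the claim about columns. The rows never cross $I$. They are the horizontal midlines of the rectangles, joined across the stars in a pattern that does not involve $x$. ∎

## 5. Tilings with one row

Add a point at infinity, so that a system is drawn on a sphere. A *bigon* is a face bordered by just one arc. For $n\ge2$, bigons correspond to minimal and maximal arcs. They are the leaves of the trees dual to the two matchings.

Given a system of size $n$, form a ring of $2n$ squares. Glue their top sides by the upper matching and their bottom sides by the lower matching. The two boundary circles become the two dual trees, and a vertex of degree $j$ has angle $j\pi$. The columns are the curves of the system.

Thus one-row tilings correspond bijectively to systems with $k+4$ bigons, no dual vertex of degree above $3$, and an upper maximal arc, whose bigon is the root. In the reverse direction, the row separates the sphere, and the root and orientation determine its upper side and the numbering of its squares.

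We count these systems. *Reduce* a tree by suppressing its vertices of degree $2$. Consider matchings of size $n$ whose reduced tree has $m$ vertices of degree $3$ and $m+2$ leaves, hence $2m+1$ edges. By (C), the number that have a maximal arc is

$$\frac1{m+1}\binom{2m}m\binom{n-1}{2m}\sim\frac{n^{2m}}{m!\,(m+1)!}.$$

Dropping the requirement of a maximal arc multiplies this by $2n/(m+2)$, because exactly $m+2$ of the $2n$ cyclic rotations of each matching have one. By Vandermonde's identity, the number of one-row tilings of size $n$ is therefore asymptotic to

$$\sum_{m=0}^k\frac{2\,n^{d-1}}{m!\,(m+1)!\,(k-m)!\,(k-m+2)!}=\beta\,n^{d-1},\qquad \beta=\frac{1}{k!\,(k+3)!}\binom{2k+4}{k+2}.\tag{3}$$

A vertex of degree above $3$ lowers the number of edges in the reduced trees. So only $O(n^{d-2})$ systems with $k+4$ bigons and an upper maximal arc have such a vertex.

**Lemma 6.** *In all but $o(N^d)$ of the one-row tilings of size at most $N$, every vertical connection crosses every horizontal connection at a regular point.*

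*Proof.* Fix the two reduced trees and a leaf of each, the upper one being the root. There are finitely many choices. A tiling is then specified by the $d$ edge lengths, which sum to $n$ on each tree, and the offset $t\in[0,2n)$ between the two leaves along the ring. These parameters are the lattice points of a $d$-dimensional polyhedral cone. Real points of the cone define flat spheres by the same gluing of a cylinder of height $1$.

*Almost every such sphere has no vertical connection.* Let $\Lambda$ be the additive group generated by the edge lengths, and let $\theta$ be the position along the ring. Modulo $\Lambda$, the upper singular points lie at $0$ and the lower ones at $t$. The two gluings are $\theta\mapsto-\theta$ and $\theta\mapsto2t-\theta$, again modulo $\Lambda$. A vertical connection crossing the cylinder $j$ times therefore forces $jt\in\Lambda$. These conditions define countably many hyperplanes.

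Call a vertical ray from a singular point a *separatrix*.

*If there is no vertical connection, every separatrix crosses every horizontal connection $J$.* Mark the first point, if any, at which each separatrix meets the interior of $J$. The marks cut the interior of $J$ into finitely many open intervals. Push each interval vertically, on either side of $J$. By the choice of marks, it meets no singular point up to and including its first return to $J$. It does return, since otherwise it would sweep out infinite area while covering each point at most twice.

We obtain finitely many closed rectangles with horizontal sides in $J$. The boundary of their union consists of finitely many vertical segments, has no free ends, and avoids the interior of $J$. If this boundary were nonempty, it would contain a closed regular vertical line, since there are no vertical connections. But that line would follow a side of a rectangle into the interior of $J$, a contradiction. So the rectangles cover the sphere, and every separatrix follows one of them to $J$.

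Finally, consider the parameters for which every separatrix crosses every horizontal connection before meeting a singular point. We have shown that this set has full measure. It is invariant under scaling. It is also open, because the condition is witnessed by finitely many crossings at interior points of edges. Its complement in the closed polytope $\{n\le1\}$ therefore lies in a compact null set. Such a set contains $o(N^d)$ points of the lattice scaled by $1/N$. ∎

## 6. Proof of the theorem

Give a tiling of size $n$ the weight $s^de^{-sn}$, and let $s\downarrow0$. By (3), the total weight of the one-row tilings tends to $\beta\,(d-1)!$. By partial summation, the exceptions in Lemma 6 have total weight tending to $0$.

The property in Lemma 6 implies goodness, and it is unchanged when horizontal and vertical are exchanged. So the good one-row tilings and the good one-column tilings each have total weight tending to $\beta\,(d-1)!$. We now apply Lemma 5 three times.

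**One column.** The total weight is $s^d\sum_{\xi\in S}M(s\xi)$. Corollary 4 gives $\delta V=\beta\,(d-1)!$. By Lemma 2 and (3),

$$\delta=\frac12\left(\frac2{\pi^2}\right)^{k+1}\binom{2k+4}{k+2}.\tag{4}$$

**One row.** Let $S_1\subset S$ be the set of points whose tilings have one row. The total weight is $\sum_{S_1}\prod_i s/(e^{sq_i}-1)$. By monotone convergence,

$$\sum_{\xi\in S_1}\mu(\xi)=\beta\,(d-1)!.$$

**One row and one column.** By Proposition 3 and dominated convergence, the total weight satisfies

$$s^d\sum_{\xi\in S_1}M(s\xi)=\sum_{\xi\in S_1}\mu(\xi)\,H(s\xi)\longrightarrow\delta\beta\,(d-1)!.$$

For $n\ge2$, let $r_n$ count the meanders of size $n$ with $k+4$ bigons and an upper maximal arc. By Section 5, those that do not come from good tilings have total weight tending to $0$. Thus $s^d\sum_n r_ne^{-sn}\to\delta\beta\,(d-1)!$, and (T) gives

$$\sum_{n\le N}r_n\sim\delta\beta\,\frac{N^d}d,\qquad\delta\beta=\frac1{2\,k!\,(k+3)!}\left(\frac2{\pi^2}\right)^{k+1}\binom{2k+4}{k+2}^2.\tag{5}$$

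A meander counted by $\mathcal M_p^+$ has $p+1$ bigons and exactly one maximal arc, either upper or lower. Taking $k=p-3$, we get

$$\mathcal M_p^+(N)=2\sum_{n\le N}r_n\sim 2\delta\beta\,\frac{N^{2p-4}}{2p-4}.$$

This is the first formula.

For the second, take $k=p-4$. Exactly $p$ of the $2n$ rotations of a meander with $p$ bigons have a maximal arc. So there are $(2n/p)\cdot2r_n$ such meanders of size $n$, of which $2r_n$ have a maximal arc. Partial summation in (5) gives

$$\mathcal M_p^-(N)=\sum_{n\le N}\left(\frac{4n}p-2\right)r_n\sim\frac{4\delta\beta}p\,\frac{N^{2p-5}}{2p-5}.$$

This is the second formula. ∎

**Remark.** By (3) and (5), the number $\delta$ in (4) is the limiting proportion of meanders among one-row tilings. The limit is the same when the two reduced trees are prescribed. Indeed, changing $x$ in Lemma 5 changes only the edge lengths of these trees, so it suffices to restrict both sums over $S_1$ to the points that give the prescribed pair. This is the probability found in [DGZZ, Theorems 1.2 and 1.3].

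## References

[AEZ] J. Athreya, A. Eskin, A. Zorich, *Right-angled billiards and volumes of moduli spaces of quadratic differentials on $\mathbb{CP}^1$*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 1311–1386.

[AH] F. Arana-Herrera, *Counting square-tiled surfaces with prescribed real and imaginary foliations and connections to Mirzakhani's asymptotics for simple closed hyperbolic geodesics*, arXiv:1902.05626.

[CMS] D. Chen, M. Möller, A. Sauvaget, *Masur–Veech volumes and intersection theory: the principal strata of quadratic differentials*, with an appendix by G. Borot, A. Giacchetto and D. Lewański, arXiv:1912.02267.

[DGG] P. Di Francesco, O. Golinelli, E. Guitter, *Meander, folding, and arch statistics*, Math. Comput. Modelling 26 (1997), 97–147.

[DGZZ] V. Delecroix, É. Goujard, P. Zograf, A. Zorich, *Enumeration of meanders and Masur–Veech volumes*, Forum Math. Pi 8 (2020); arXiv:1705.05190.

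[DGZZ2] V. Delecroix, É. Goujard, P. Zograf, A. Zorich, *Higher genus meanders and Masur–Veech volumes*, arXiv:2304.02567.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Kea] M. Keane, *Interval exchange transformations*, Math. Z. 141 (1975), 25–31.

[Ker] S. Kerckhoff, *Simplicial systems for interval exchange maps and measured foliations*, Ergodic Theory Dynam. Systems 5 (1985), 257–271.

[KL] A. Karnauhova, S. Liebscher, *Connected components of meanders: I. Bi-rainbow meanders*, arXiv:1504.03099.

[N] D.-M. Nguyen, *Intersection theory and volumes of moduli spaces of flat metrics on the sphere*, with an appendix by V. Koziarz and D.-M. Nguyen, 2024.

[P] M. Passare, *How to compute $\sum 1/n^2$ by solving triangles*, Amer. Math. Monthly 115 (2008), 745–752.

[R] G. Rauzy, *Échanges d'intervalles et transformations induites*, Acta Arith. 34 (1979), 315–328.

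[V] W. Veech, *Gauss measures for transformations on the space of interval exchange maps*, Ann. of Math. 115 (1982), 201–242.
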